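\documentclass[10pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\tf}{tf}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\id}{id}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\title[Algebraic equivalence over finite fields]{Algebraic equivalence over finite fields without the Walker Abel--Jacobi map}
\author{Claude}
\date{Autonomous unpublished manuscript}

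\begin{document}

\begin{abstract}
Scavia and Suzuki determined the $\ell$-primary part of the group of algebraically trivial codimension $2$ cycle classes on a smooth projective variety over a finite field, and its behavior under Galois descent, when coniveau and strong coniveau agree in degree $3$. We give a short proof of their theorem. It uses the Weil conjectures, the Merkurjev--Suslin theorem and classical facts about divisors. It does not use the Walker Abel--Jacobi map, Bloch--Ogus theory, alterations, or Bertini theorems over finite fields.
\end{abstract}

\maketitle

\section{Introduction}

A cohomology class on a smooth projective variety has coniveau $\geq 1$ if it vanishes on a dense open subset. It has strong coniveau $\geq 1$ if it is a sum of Gysin images from smooth projective varieties of smaller dimension. Benoist and Ottem \cite{BO} showed that these conditions can differ for integral classes. Scavia and Suzuki \cite{SS} then found that, over a finite field, their agreement in degree $3$ has strong consequences for cycles of codimension $2$. We give a simpler proof of that result.

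\subsection{The theorem of Scavia and Suzuki}
Throughout, $\F$ is a finite field with absolute Galois group $G$, the prime $\ell$ differs from the characteristic, and $X$ is a smooth projective geometrically connected $\F$-variety of dimension $d$. We put $\ov X=X\times_\F\ov\F$ and
\[
H=H^3(\ov X,\Z_\ell(2)),\qquad N=N^1H,\qquad \wt N=\wt N^1H.
\]
Thus $N$ consists of the classes that vanish on some dense open subset of $\ov X$. Its submodule $\wt N$ is generated by the images of the maps $f_*\colon H^1(T,\Z_\ell(1))\to H$, for morphisms $f\colon T\to\ov X$ from smooth projective connected $\ov\F$-varieties of dimension $d-1$.

Let $CH^2(X)_{\alg}$ be the group of cycle classes on $X$ that become algebraically trivial over $\ov\F$. Jannsen's $\ell$-adic Abel--Jacobi map $\cl_{AJ}$ sends it to $H^1(\F,H)$.

\begin{thm}[{\cite[Theorem 1.2]{SS}}]\label{main}
Assume that $N=\wt N$.
\begin{enumerate}
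\item The map $\cl_{AJ}$ induces isomorphisms
\begin{align*}
\cl_a&\colon CH^2(X)_{\alg}\otimes\Z_\ell\xrightarrow{\ \sim\ }H^1(\F,N),\\
\phi_\ell&\colon \Ker\bigl(CH^2(X)\to CH^2(\ov X)\bigr)\{\ell\}\xrightarrow{\ \sim\ }H^1(\F,H_{\tors}).
\end{align*}
\item Every element of $(CH^2(\ov X)_{\alg})^G\{\ell\}$ comes from $CH^2(X)_{\alg}\{\ell\}$.
\item For classes in $CH^2(X)\{\ell\}$, algebraic triviality over $\F$ and algebraic triviality over $\ov\F$ are equivalent.
\end{enumerate}
\end{thm}

\subsection{Comparison with earlier work}
The only previous proof that we know is the one in \cite{SS}. Its constructions are used again in the recent papers of Kwok \cite{Kwo} and Tian--Xu \cite{TX}.

Our starting point is that membership in the subgroup $H^1(\F,N)$ of $H^1(\F,H)$ can be tested after any finite extension of $\F$. After a suitable extension, an algebraically trivial cycle is parametrized by curves, and the test is a dimension count. The resulting proof compares with the original as follows.

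\begin{enumerate}[label=(\roman*)]
\item In \cite[\S4.2]{SS}, the map $\cl_a$ is obtained by constructing an $\ell$-adic Walker Abel--Jacobi map and proving its functoriality. This takes the coniveau spectral sequence, Kahn's $\ell$-adic form of the Bloch--Ogus description of algebraic equivalence, and the moving lemma. Proposition \ref{upper} replaces all of this.

\item The cycles that give surjectivity are push-forwards of divisors. This idea is due to Scavia and Suzuki \cite[Proposition 5.6]{SS}, and we keep it in Proposition \ref{lower}. We do not need their descriptions of $\wt N$ and of algebraic equivalence by curves over $\F$ \cite[Lemmas 2.12 and 4.3]{SS}. These rest on Gabber's alterations, Poonen's Bertini theorem, and results of Achter--Casalaina-Martin--Vial on parameter spaces.

\item The descent statements are derived in \cite{SS} from a four-term exact sequence. Its proof uses the finiteness of $N/\wt N$, and hence alterations and weights on singular varieties \cite[Lemma 2.5, Proposition 5.13]{SS}. Here they follow from one commutative square and Lemma \ref{galois}, the same lemma that serves for (i).

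\item Like \cite{SS}, we need two known consequences of the Merkurjev--Suslin theorem: $H/N$ is torsion-free, and the cycle map is injective on $CH^2(X)\{\ell\}$. They are quoted in \cite{SS}. Since the second gives the injectivity in Theorem \ref{main}(1), we prove both in \S\ref{sec-ms}. A reader who accepts them can skip that proof.
\end{enumerate}

The methods of \cite{SS} also yield results in higher codimension, results without the hypothesis $N=\wt N$, and a comparison with an exact sequence of Colliot-Th\'el\`ene and Kahn. These are not part of Theorem \ref{main}, and we do not reprove them.

Section \ref{sec-prelim} collects the preliminaries. Section \ref{sec-image} bounds the image of $\cl_{AJ}$ from above and from below, and Section \ref{sec-proof} deduces the theorem. The hypothesis $N=\wt N$ is used only in Section \ref{sec-proof}.

\subsection{Notation}
We write $F\in G$ for the Frobenius automorphism, and $E$ always denotes a finite extension of $\F$ inside $\ov\F$. Galois cohomology is continuous. A variety is a separated scheme of finite type over a field, and $\ov Y=Y\times_\F\ov\F$ for an $\F$-variety $Y$. For an abelian group $M$, we let $M_{\tors}$ be its torsion subgroup, $M\{\ell\}$ its $\ell$-primary torsion subgroup, and $M_{\tf}=M/M_{\tors}$.

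A cycle class on a $k$-variety $Y$ is \emph{algebraically trivial over $k$} if it is the difference of the fibers, at two $k$-points of a smooth connected $k$-variety $S$, of a cycle class on $S\times_kY$. These classes form a group, and they are preserved by proper push-forward \cite[\S10.3]{Ful} and by extension of $k$.

We assume $d\geq2$, since otherwise all groups in Theorem \ref{main} are zero.

\section{Preliminaries over a finite field}\label{sec-prelim}

\subsection{Quoted results}
Besides the standard formalism of \'etale cohomology, Chow groups and Picard schemes, we use three results.

\begin{enumerate}
\item[(W)] If $Y$ is smooth and projective over $\F$ and $j\neq2m$, then $F^n-1$ is bijective on $H^j(\ov Y,\Q_\ell(m))$ for all $n\geq1$. This follows from \cite[Th\'eor\`eme 1.6]{Del}.
\item[(MS)] If $K$ is a field in which $\ell$ is invertible, then $H^2(K,\mu_{\ell^r}^{\otimes2})$ is generated by cup products of Kummer classes of elements of $K^\times$ \cite{MS}.
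\item[(P)] The Picard group of a smooth $\F$-variety is finitely generated. This is classical; see \cite{Kah} for a proof.
\end{enumerate}

Let $Y$ be a smooth projective $\F$-variety, not necessarily geometrically connected. The Hochschild--Serre spectral sequence gives exact sequences
\begin{equation}\label{hs}
0\to H^1(\F,H^{j-1}(\ov Y,\Z_\ell(m)))\xrightarrow{\iota}H^j(Y,\Z_\ell(m))\to H^j(\ov Y,\Z_\ell(m))^G\to0.
\end{equation}
On homologically trivial cycles, $\cl_{AJ}$ is determined by $\iota\circ\cl_{AJ}=\cl$, where $\cl$ is the cycle map \cite[Lemma 9.4]{Jan}. It commutes with correspondences, in particular with push-forward. It also commutes with finite extensions of the ground field and with the Galois action. See \cite[\S9]{Jan}, or the summary in \cite[\S2.2]{SS2}.

\subsection{A lemma on Galois modules}
Let $M$ be a $G$-module which is a subquotient of the $\Z_\ell$-module $H$. If $[E:\F]=n$, evaluation of cocycles at $F^n$ gives a $G$-equivariant identification
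\[
H^1(E,M)=M/(F^n-1)M.
\]
We write $[x]$ for the class of $x\in M$. Restriction to the extension of $E$ of degree $m$ is induced by $\nu=1+F^n+\dots+F^{n(m-1)}$. Put $J(M)=\varinjlim_EH^1(E,M)$.

The next lemma is a variant of \cite[Lemma 1.1.5]{Scho}, which is also used in \cite{SS}.

\begin{lem}\label{galois}
The natural sequence
\[
0\to H^1(\F,M_{\tors})\to H^1(\F,M)\to J(M)^G\to0
\]
is exact.
\end{lem}

\begin{proof}
By (W), $F^n-1$ is invertible on $V=M\otimes_{\Z_\ell}\Q_\ell$. For $[E:\F]=n$, define
\[
\lambda_E\colon H^1(E,M)\to V/M_{\tf},\qquad [x]\mapsto(F^n-1)^{-1}x.
\]
The image of $\lambda_E$ is the subgroup fixed by $F^n$. Its kernel consists of the classes of torsion elements of $M$. Since $F^n-1$ is injective on $M_{\tf}$, this kernel is $M_{\tors}/(F^n-1)M_{\tors}=H^1(E,M_{\tors})$.

The maps $\lambda_E$ commute with restriction, because $F^{nm}-1=\nu(F^n-1)$. Their kernels vanish in the limit, because $\nu$ kills the finite group $M_{\tors}$ when $m$ is sufficiently divisible. They therefore identify $J(M)$ with $V/M_{\tf}$ as a $G$-module. The lemma is now the description of the kernel and image of $\lambda_\F$.
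\end{proof}

\subsection{Two consequences of the Merkurjev--Suslin theorem}\label{sec-ms}
Nothing in this subsection is new. The argument for (a) goes back to Bloch \cite[Lecture 5]{Blo}, and (b) is due to Colliot-Th\'el\`ene, Sansuc and Soul\'e \cite[Th\'eor\`eme 4]{CTSS}. We prove (b) with localization sequences in place of Bloch--Ogus theory, in the spirit of Schreieder \cite{Schr}.

\begin{prop}\label{ms}
\textup{(a)} The group $H/N$ is torsion-free.

\textup{(b)} The map $\cl\colon CH^2(X)\{\ell\}\to H^4(X,\Z_\ell(2))$ is injective.
\end{prop}

\begin{proof}
We claim that, for $U$ dense and open in $X$ or in $\ov X$, every torsion class $\alpha\in H^3(U,\Z_\ell(2))$ vanishes after shrinking $U$. Indeed, $\alpha$ is the Bockstein of some $\beta\in H^2(U,\mu_{\ell^r}^{\otimes2})$. By (MS), after shrinking $U$ the class $\beta$ is a sum of cup products of Kummer classes of units. It then lifts to $H^2(U,\Z_\ell(2))$, so its Bockstein is zero.

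(a) If $\ell x\in N$, then $x$ is torsion on a dense open subset, so $x\in N$ by the claim.

(b) Let $D\subset X$ be a reduced divisor. We first check that the cycle map with supports
\[
\cl_D\colon CH_{d-2}(D)\{\ell\}\to H^4_D(X,\Z_\ell(2))
\]
is injective. Take the localization sequence for a closed subset $Z\subset D$ of dimension $d-2$ with $D\setminus Z$ smooth, apply purity, and pass to the limit over $Z$. This gives an exact sequence
\[
\bigoplus_\eta H^1(\F(\eta),\mu_{\ell^r})\to Z_{d-2}(D)/\ell^r\to H^4_D(X,\mu_{\ell^r}^{\otimes2}),
\]
where $\eta$ runs over the generic points of $D$. Under the Kummer isomorphism, the first arrow is the divisor map, up to sign. Hence an element of $\Ker(\cl_D)$ is divisible in $CH_{d-2}(D)$ by every power of $\ell$. This Chow group is finitely generated, by (P) for the smooth locus of $D$. So an $\ell$-primary torsion element with this property is zero.

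Now let $z\in CH^2(X)\{\ell\}$ satisfy $\cl(z)=0$. Choose $D$ large enough to carry a cycle representing $z$ and a rational equivalence between an $\ell$-power multiple of that cycle and zero. Then $z$ comes from some $z_D\in CH_{d-2}(D)\{\ell\}$. In the exact sequence
\[
H^3(X,\Z_\ell(2))\to H^3(X\setminus D,\Z_\ell(2))\xrightarrow{\partial}H^4_D(X,\Z_\ell(2))\to H^4(X,\Z_\ell(2)),
\]
we have $\cl_D(z_D)=\partial\alpha$ for some $\alpha$. The first group is finite by (W) and \eqref{hs}, and $\partial\alpha$ is torsion, so $\alpha$ is torsion. By the claim, we may enlarge $D$ so that $\alpha=0$. Then $z_D=0$, and so $z=0$.
\end{proof}

By (a) we have $N_{\tors}=H_{\tors}$. By (a) and (W) we have $(H/N)^G=0$, so the sequence
\begin{equation}\label{sub}
0\to H^1(\F,N)\to H^1(\F,H)\to H^1(\F,H/N)
\end{equation}
is exact. We view $H^1(\F,N)$ as a subgroup of $H^1(\F,H)$. In particular, a lift of $\cl_{AJ}$ to $H^1(\F,N)$ is unique, so the lift found below is the map $\cl_a$ of \cite{SS}.

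\section{Abel--Jacobi map in codimension \texorpdfstring{$2$}{2}: the image}\label{sec-image}

\subsection{Coniveau: an upper bound}
It is classical that cycles parametrized by curves have Abel--Jacobi invariants in the coniveau part of cohomology; see \cite{ACV} for related statements on the complex Abel--Jacobi map and the Bloch map. Lemma \ref{galois} lets us apply this principle even when the curves exist only over an extension of $\F$.

\begin{prop}\label{upper}
The group $CH^2(X)_{\alg}$ is torsion, and $\cl_{AJ}$ maps it into $H^1(\F,N)$.
\end{prop}

\begin{proof}
Let $z\in CH^2(X)_{\alg}$. Over $\ov\F$, algebraic equivalence is generated by families over smooth projective curves: join two points of the parameter space by a chain of curves, then normalize and compactify. Hence, over some finite extension $E$,
\[
z_E=\sum_i\Gamma_{i*}(a_i-b_i).
\]
Here the $C_i$ are smooth projective geometrically connected $E$-curves, $a_i,b_i\in C_i(E)$, and $\Gamma_i$ is a codimension $2$ cycle on $C_i\times_EX_E$. The groups $\Pic^0(C_i)$ are finite, so $z_E$ is torsion. Its push-forward to $X$ is $[E:\F]z$, so $z$ is torsion.

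The cycle $\Gamma_i$ has dimension $d-1$, so its support does not dominate $X_E$. Therefore $\Gamma_{i*}$ maps $H^1(C_i\times_E\ov\F,\Z_\ell(1))$ into $N$, and
\[
\cl_{AJ}(z_E)=\sum_i\Gamma_{i*}\cl_{AJ}(a_i-b_i)
\]
has zero image in $H^1(E,H/N)$. Since $H/N$ is torsion-free, Lemma \ref{galois} shows that $H^1(\F,H/N)\to H^1(E,H/N)$ is injective. So $\cl_{AJ}(z)$ has zero image in $H^1(\F,H/N)$, and we conclude by \eqref{sub}.
\end{proof}

\subsection{Strong coniveau: a lower bound}

\begin{prop}\label{lower}
For every $x\in\wt N$ there is a class $z\in CH^2(X)\{\ell\}$, algebraically trivial over $\F$, such that $\cl_{AJ}(z)=[x]$ in $H^1(\F,H)$.
\end{prop}

\begin{proof}
By additivity, we may assume that $x$ is a Gysin image under a single morphism to $\ov X$. That morphism has a model $T\to X_E$ over some $E$, where $T$ is smooth, projective and geometrically connected over $E$, of dimension $d-1$, and $T(E)\neq\emptyset$. Regard $T$ as an $\F$-variety, with the induced morphism $f\colon T\to X$. The original variety is a connected component of $\ov T=T\times_\F\ov\F$, so $x=f_*y$ for some $y\in H^1(\ov T,\Z_\ell(1))$.

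The group $H^1(\F,H^1(\ov T,\Z_\ell(1)))$ is finite by (W), so $\iota[y]\in H^2(T,\Z_\ell(1))$ is torsion. The Kummer sequence and (P) give an exact sequence
\[
0\to\Pic(T)\otimes\Z_\ell\xrightarrow{\cl}H^2(T,\Z_\ell(1))\to\varprojlim_r\Br(T)[\ell^r],
\]
whose last term is torsion-free. Hence $\iota[y]=\cl(L)$ for some $L\in\Pic(T)\{\ell\}$. The class $z=f_*c_1(L)\in CH^2(X)\{\ell\}$ then satisfies $\cl(z)=\iota[x]$.

It remains to see that $L$ is algebraically trivial over $\F$. Its image in $\NS(\ov T)$ is $\ell$-primary torsion, and by \eqref{hs} it is killed by the injection $\NS(\ov T)\otimes\Z_\ell\to H^2(\ov T,\Z_\ell(1))$. This image is therefore zero, so $L$ defines an $E$-point of the abelian variety $P=(\Pic^0_{T/E})_{\mathrm{red}}$. As $T(E)\neq\emptyset$, there is a Poincar\'e bundle on $P\times_ET$.

Let $S$ be the Weil restriction of $P$ to $\F$. It is an abelian variety, and the canonical morphism $u\colon S_E\to P$ identifies $S(\F)$ with $P(E)$. Pull the Poincar\'e bundle back along
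\[
u\times\id\colon S\times_\F T=S_E\times_ET\longrightarrow P\times_ET.
\]
The resulting family has $L$ and $\mathcal O_T$ as fibers at two $\F$-points of $S$. Thus $L$, and with it $z$, is algebraically trivial over $\F$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put
\[
A_E=CH^2(X_E)_{\alg}\{\ell\},\qquad \ov A=CH^2(\ov X)_{\alg}\{\ell\}=\varinjlim_EA_E.
\]
Apply Propositions \ref{ms}(b) and \ref{upper} to each $X_E$. They show that $A_E=CH^2(X_E)_{\alg}\otimes\Z_\ell$ and that $\cl_{AJ}$ embeds $A_E$ in $H^1(E,N)$. Passing to the limit and taking $G$-invariants, we obtain a commutative square with injective rows:
\[
\begin{tikzcd}
A_\F\arrow[r,hook,"\cl_a"]\arrow[d]&H^1(\F,N)\arrow[d]\\
\ov A^{\,G}\arrow[r,hook]&J(N)^G.
\end{tikzcd}
\]

Since $N=\wt N$, Proposition \ref{lower} says that $\cl_a$ is surjective already on the subgroup of classes that are algebraically trivial over $\F$. As $\cl_a$ is injective, it is bijective and this subgroup is all of $A_\F$. This proves (3) and the first isomorphism of (1).

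By Lemma \ref{galois}, the right vertical arrow is surjective, with kernel $H^1(\F,N_{\tors})=H^1(\F,H_{\tors})$. It follows that the bottom row is bijective too, so the square identifies the two vertical arrows. The left one is therefore surjective, which is (2). Its kernel is $\Ker(CH^2(X)\to CH^2(\ov X))\{\ell\}$, and $\cl_a$ maps this kernel isomorphically onto $H^1(\F,H_{\tors})$. This is the second isomorphism of (1).
\end{proof}

\begin{rem}
The hypothesis was used only to represent each class of $H^1(\F,N)$ by an element of $\wt N$. The proof therefore works unchanged under the weaker assumption $N=\wt N+(F-1)N$, that is, $H^1(\F,N/\wt N)=0$. This version can also be extracted from \cite[\S5]{SS}.
\end{rem}

\end{document}
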